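\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\fnl{f_{\rm NL}}
\def\gnl{g_{\rm NL}}
\def\Ord{{\cal O}}

\begin{document}

\title{Ekpyrotic Non-Gaussianity to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two-field ekpyrotic cosmology, density perturbations descend from a self-interacting field, and their non-Gaussianity is expected to grow with the steepness of the potential. We compute the long-wavelength curvature perturbation exactly, to all orders, for an ekpyrotic ridge of arbitrary transverse shape followed by a sharp exit and a reflection off an exponential wall. The self-interactions turn out to be suppressed by the steepness, reversing the scaling that has been used to constrain these models. We prove that in the steep limit they drop out of every tree-level correlation function for smooth exits of finite width as well. What remains is a closed-form signal with $\fnl>-5/4$ and $\gnl=-5\fnl-25/6$. Two canonical fields with untuned couplings can therefore satisfy the Planck bounds, with conversion completed before the bounce.
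\end{abstract}

\maketitle

Ekpyrotic cosmology~\cite{oldek} attributes the smoothness of the universe to a period of slow contraction, driven by a steep negative potential $V\propto -e^{-\phi/\Lambda}$ with $\epsilon\equiv\Lambda^2/M_{\rm Pl}^2\ll1$. In its two-field version~\cite{LMTS,newek}, the background runs along a ridge of the potential. Fluctuations across the ridge become nearly scale invariant, and a later bend in the trajectory transfers them to the curvature perturbation $\zeta$.

The transverse field has cubic and quartic couplings, $\alpha_3$ and $\alpha_4$, of order unity in units of $\Lambda$. Buchbinder, Khoury and Ovrut~\cite{BKO} calculated the resulting 3-point and 4-point functions for a rapid bend at the end of ekpyrosis, and found $\fnl\sim\epsilon^{-1}$ and $\gnl\sim\epsilon^{-2}$ (see also~\cite{KMVW}). Lehners, Steinhardt and Renaux-Petel~\cite{LS1,LS2,LR,LS3} placed the bend in a subsequent phase of kinetic domination. In our notation, the fits to their numerical results read
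\be
\fnl\approx\frac{3\alpha_3}{\sqrt\epsilon}+5\,;\quad
\gnl\approx\frac{5(2\alpha_4+3\alpha_3^2-12)}{3\epsilon}\,.
\label{fit}
\ee
The Planck collaboration, which measures $\fnl=-0.9\pm5.1$, uses the first formula to bound the cubic coupling~\cite{planck}. For steep potentials it requires $\alpha_3$ to be small.

Two ways around this requirement are known. A kinetic coupling between the fields can replace the ridge, leaving $\fnl\sim5$ from the conversion~\cite{nonmin}. Alternatively, Fertig {\it et al.}~\cite{FLMW} showed that growth of the entropy perturbation dilutes its intrinsic non-Gaussianity, and obtained such growth numerically by delaying conversion until after a ghost condensate bounce. Their observation is the closest precursor of our result. All these calculations stop at second or third order. A full $\delta N$ treatment of kinetic conversion has been considered difficult, because of the transition between the two phases~\cite{LS3}.

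In this Letter we carry out that treatment. We obtain $\zeta$ to all orders in the fluctuation, with no expansion in $\epsilon$, for a sharp exit and an exponential reflecting potential. At the exit the adiabatic field slows down while the transverse field does not, so that neighboring trajectories fan out. The matching used to derive~(\ref{fit}) underestimates this effect by a factor $1/(6\epsilon)$.

As a result, $\alpha_3$ enters $\fnl$ at order $\epsilon^{1/2}$ instead of $\epsilon^{-1/2}$, and $\alpha_4$ enters $\gnl$ at order $\epsilon$ instead of $\epsilon^{-1}$. We also show that the decoupling of the self-interactions as $\epsilon\to0$ holds for smooth exits of width $\Ord(\Lambda)$ and for general reflecting potentials. Steepness by itself therefore does not imply large non-Gaussianity.

\section{Ekpyrosis with Kinetic Conversion}

We set $M_{\rm Pl}=1$ and consider two canonical fields, $\phi$ and $\chi$, minimally coupled to gravity. In terms of $\sigma\equiv-\phi/\Lambda$ and $x\equiv\chi/\Lambda$, the ekpyrotic potential is
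\bea
\nonumber
V&=&-V_0\,u(\sigma)F(x)\,;\\
F&=&1+\frac{\mu}{2}x^2+\frac{\alpha_3}{3!}x^3+\frac{\alpha_4}{4!}x^4+\ldots\,,
\label{pot}
\eea
where $F$ is analytic and $\mu>0$. We write $W\equiv\ln F$ and $\eta\equiv1-6\epsilon>0$. The ekpyrotic phase corresponds to $\sigma\leq0$, where $u=e^\sigma$. For $\mu=1$ this is the potential of~\cite{BKO}. The exit occupies $0<\sigma<w$, and $u=0$ beyond it.

At leading order in gradients, each region evolves as a separate flat universe, and $\zeta$ is the perturbation of $N\equiv\ln a$ on uniform-density slices~\cite{gradient}. It is convenient to use
\be
h\equiv-a^3H\,;\quad p\equiv-\Lambda a^3\dot\phi\,;\quad q\equiv\Lambda a^3\dot\chi\,,
\ee
together with $U\equiv-2\epsilon a^6V$. The Friedmann equation becomes
\be
p^2+q^2=U+6\epsilon h^2\,.
\label{con}
\ee
The remaining equations are $\dot h=-a^3V$, $\dot p=-a^3V_{,\sigma}$ and $\dot q=-a^3V_{,x}$. Since $\dot\sigma=p/(\epsilon a^3)$, they can be written as
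\bea
\nonumber
&&N'=-\frac{\epsilon h}{p}\,;\quad x'=\frac{q}{p}\,;\quad h'=\frac{U}{2p}\,;\\
&&q'=W_{,x}\,h'\,;\quad p'=\frac{u'}{u}\,h'\,,
\label{eom}
\eea
where a prime denotes $d/d\sigma$. We normalize $a$, and rescale $h$, $p$, $q$ and $\sqrt U$ by a common constant, so that the background $x=0$ has $a=h=1$ at $\sigma=0$. Then $U=\eta e^{6N}uF$.

Whenever the potential is negligible, $h$ is constant and the density is proportional to $h^2/a^6$. In any kinetic phase we therefore have, to all orders,
\be
\zeta=\frac13\ln\frac{h}{\bar h}\,,
\label{zh}
\ee
where the bar denotes the background. Our task is to follow $h$.

{\it The ridge solution}: For $\sigma\leq0$, Eq.~(\ref{eom}) shows that $p-h$ is conserved. This reflects the scaling symmetry of the potential~\cite{TW}, and the corresponding relation for a sum of two exponentials appears in~\cite{KMW}. Since $h$ grows exponentially, a non-zero $p-h$ is a decaying mode, and we may set $p=h$. It follows that $N=-\epsilon\sigma$, $q=hx'$ and $2h'/h=\eta+x'^2$. The whole system reduces to
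\be
2x''=\left(\eta+x'^2\right)\left(W_{,x}-x'\right)\,.
\label{ridge}
\ee

The growing linear mode is $z\equiv\xi e^{\lambda\sigma}$, where $\lambda$ is the positive root of
\be
2\lambda^2+\eta\lambda=\eta\mu\,.
\ee
The background has $a\propto(-t)^{2\epsilon}$ and $e^\sigma\propto t^{-2}$, so $\delta\chi\propto(-t)^{-2\lambda}$. Vacuum initial conditions then give the tilt $n_s-1=2(1-2\lambda)/(1-2\epsilon)$. For $\mu=1$ and $\epsilon\to0$ one has $\lambda=1/2$ and $k^3P_\chi=1/(2t^2)$. A red tilt requires $\mu$ slightly larger than unity.

As usual~\cite{KMVW}, the amplitude $\xi$ is a Gaussian random field. Non-linear terms are of relative order $x$, so those acting while a mode is freezing are suppressed by $|kt_{\rm end}|^{2\lambda}$ compared with those acting at the end of ekpyrosis. The decaying modes and the initial blue spectrum of $\zeta$ are also suppressed by powers of $|kt_{\rm end}|$. We drop all such terms.

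The origin is a saddle point of the analytic equation~(\ref{ridge}). Its unstable manifold is therefore analytic, and the flow on it is analytically conjugate to the linear flow~\cite{param}. In other words, the non-linear growing mode is
\be
x=X(z)=z+\sum_{n\geq2}x_nz^n\,;\quad x'=Y(z)\equiv\lambda z\frac{dX}{dz}\,,
\ee
with a non-zero radius of convergence. Substitution in~(\ref{ridge}) gives
\bea
\nonumber
&&(n-1)\lambda\left[2(n+1)\lambda+\eta\right]x_n\\
&&\quad=[z^n]\left\{\eta\left(W_{,x}-\mu X\right)+Y^2\left(W_{,x}-Y\right)\right\},
\label{rec}
\eea
where $W_{,x}$ is evaluated at $X(z)$ and $[z^n]$ extracts the coefficient of $z^n$. The right-hand side involves only lower coefficients. The first two are
\bea
\nonumber
x_2&=&\frac{\eta\alpha_3}{2\lambda(6\lambda+\eta)}\,;\\
x_3&=&\frac{\eta\left(6\alpha_3x_2+\alpha_4-3\mu^2\right)+6\lambda^2(\mu-\lambda)}{12\lambda(8\lambda+\eta)}\,.
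\label{x23}
\eea
Finally, integrating $2h'/h=\eta+Y^2$ yields
\be
h^2=e^{\eta\sigma+J(z)}\,,
\label{hJ}
\ee
where
\be
J(z)\equiv\int_0^zY\frac{dX}{dz}\,dz=\frac{\lambda}{2}z^2+\frac{4\lambda x_2}{3}z^3+\ldots
\ee

These formulas can be checked for $\mu=1$ and $\epsilon\to0$. In this limit $x_2=\alpha_3/4$ and $x_3=\alpha_3^2/20+\alpha_4/30-3/40$, whose dependence on the couplings agrees with~\cite{BKO,LR}. For $F=\cosh x$ the fields $\sigma\pm x$ decouple, and direct integration gives $X=2\,{\rm arcsinh}(z/2)$, confirming $x_3=-1/24$. Moreover, $H^2\propto e^{\sigma+J}$ implies that $\zeta=\epsilon J\approx\delta\chi^2/4$ during ekpyrosis. This agrees with~\cite{LS1} and is half the value given in~\cite{BKO}.

{\it Sharp exit}: Let $w\to0$ with $u$ bounded. The first four equations in~(\ref{eom}) contain no derivative of $u$. Hence $N$, $x$, $h$ and $q$ are continuous, while $p$ drops to the value required by~(\ref{con}). In the kinetic phase we can write $(p,q)=\sqrt{6\epsilon}\,h\,(\cos\theta,\sin\theta)$, where $\theta$ is the direction of motion in field space. Every region with $Y^2<6\epsilon$ thus emerges with
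\be
h=e^{J(\xi)/2}\,;\qquad\sin\theta=\frac{Y(\xi)}{\sqrt{6\epsilon}}\,.
\label{exit}
\ee
In terms of the Gaussian variable $\theta_g\equiv\lambda\xi/\sqrt{6\epsilon}$,
\be
\sin\theta=\theta_g+\sum_{n\geq2}s_n\theta_g^n\,;\quad
s_n=nx_n\left(\frac{\sqrt{6\epsilon}}{\lambda}\right)^{n-1}.
\label{sn}
\ee
The angle becomes of order unity already at $x\sim\sqrt\epsilon$, where the self-interactions are still weak. This is the origin of their suppression.

Equation~(\ref{exit}) is also where we depart from earlier work. At linear order it implies that, in the kinetic phase,
\be
\delta\chi=\delta\chi_{\rm end}\left(1+\frac{\lambda}{3\epsilon}\ln\frac{H}{H_{\rm end}}\right)\,.
\label{growth}
\ee
In Sec.~4 of~\cite{LMTS} and in Eq.~(33) of~\cite{LS2}, the coefficient of the logarithm is $1$ rather than $\lambda/(3\epsilon)\approx1/(6\epsilon)$. There the ekpyrotic solution, with $H=2\epsilon/t$, is joined to the kinetic solution, with $H=1/(3t)$, at the same value of $t$. This makes $H$ jump by a factor $1/(6\epsilon)$. Energy conservation requires $H$ to be continuous, so the origin of $t$ must be shifted between the two phases.

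{\it Conversion to $\zeta$}: Following~\cite{LMTS,LS1}, we let the trajectory reflect off a repulsive potential during the kinetic phase. We take
\be
V=V_1e^{\kappa y}\,;\qquad y\equiv-\phi\cos\psi-\chi\sin\psi\,,
\label{wall}
\ee
with $V_1>0$, and define $v\equiv\sqrt6/\kappa$. The wall is switched on beyond the exit, while it is still negligible compared with the kinetic energy. (Corrections are proportional to the ratio of the two at that time, and vanish as $V_1\to0$.) We require
\be
v>0\,;\qquad 0<\cos\psi-v<\sin\psi\,.
\label{range}
\ee

Reflection off a single exponential is the integrable collision of cosmological billiards~\cite{billiard}. To solve it, let $\nu\equiv\kappa a^3\dot y-6h$, with $h=-a^3H$, so that $d(a^6V)/dt=\nu a^3V$. The equations of motion give $\dot\nu=-(\kappa^2-6)a^3V$. Hence
\be
\nu-(\kappa^2-6)h\qquad{\rm and}\qquad\nu^2+2(\kappa^2-6)a^6V
\ee
are both conserved. Initially $\nu_{\rm in}=6h_{\rm in}[\cos(\psi+\theta)/v-1]$, which is positive for small $\theta$ by~(\ref{range}). By the second conservation law, $\nu$ decreases to $-\nu_{\rm in}$, at which point the wall is again negligible. The first then gives
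\be
\frac{h_{\rm out}}{h_{\rm in}}=\frac{1+v^2-2v\cos(\psi+\theta)}{1-v^2}\,.
\label{coll}
\ee
The momentum $a^3\dot y$ changes by $\kappa(h_{\rm out}-h_{\rm in})$. The outgoing background value of $-\dot\phi$ is therefore proportional to $\sin^2\psi-(\cos\psi-v)^2$, and~(\ref{range}) ensures that the fields do not return to the ekpyrotic region.

Putting together~(\ref{zh}), (\ref{exit}) and~(\ref{coll}), we arrive at our main result:
\be
\zeta=\frac{J(\xi)}{6}+\frac13\ln\Big[1+b\sin\theta+b\cot\psi\,(1-\cos\theta)\Big],
\label{main}
\ee
where $\sin\theta=Y(\xi)/\sqrt{6\epsilon}$ and
\be
b\equiv\frac{2v\sin\psi}{1+v^2-2v\cos\psi}\,.
\ee
It holds to all orders in $\xi$, for any $F$ and any $\epsilon<1/6$.

The linear part of~(\ref{main}) is $\zeta_g=b\theta_g/3$. For small $\epsilon$, and neglecting the tilt, its spectrum is
\be
k^3P_\zeta=\frac{b^2H_{\rm end}^2}{1728\,\epsilon^4}\,.
\ee
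As a reference model we take $\mu=1$ and $\epsilon=10^{-2}$, as in~\cite{BKO}, with $\psi=\pi/4$ and $v=1/3$. Then $b\approx0.74$, and the observed $k^3P_\zeta\approx4\times10^{-8}$ corresponds to $|H_{\rm end}|\approx10^{-6}$.

{\it Smooth exit}: The suppression in~(\ref{sn}) is not an artifact of the step. Fix $w>0$, and let $u$ be any profile that is continuous, piecewise smooth and positive on $[0,w)$, and non-increasing near $w$. There is then a constant $M$ such that
\be
u(\sigma_1)\leq Mu(\sigma_2)\quad{\rm for}\quad0\leq\sigma_2\leq\sigma_1<w\,.
\label{mono}
\ee
The small parameter is now
\be
\delta\equiv\int_0^wd\sigma\sqrt{\frac{\epsilon}{u+\epsilon}}\,,
\ee
which tends to zero with $\epsilon$ by dominated convergence. It is of order $\sqrt\epsilon$ if $u^{-1/2}$ is integrable, and of order $\epsilon^{1/m}$ if $u$ has a zero of order $m>2$ at $w$. In all cases $\sqrt\epsilon=\Ord(\delta)$.

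We compare~(\ref{eom}) with the linear, $\epsilon$-independent system
\be
h_0'=\frac{\sqrt u}{2}\,;\quad x_0'=\frac{q_0}{\sqrt u}\,;\quad q_0'=\frac{\mu\sqrt u}{2}\,x_0\,,
\label{lin}
\ee
with $h_0=x_0=1$ and $q_0=\lambda|_{\epsilon=0}$ at $\sigma=0$. All three functions are positive and increasing. Eliminating $x_0$ gives a Volterra equation for $q_0$, whose kernel is bounded by~(\ref{mono}), so $q_0(w)$ is finite. The Gaussian variable is now $\theta_g\equiv q_0(w)\xi/[\sqrt{6\epsilon}\,h_0(w)]$. We will show that, at $\sigma=w$,
\bea
\nonumber
&&x,\,N=\Ord(\delta)\,;\qquad h=h_0(w)+\Ord(\delta)\,;\\
&&\sin\theta=\theta_g+\Ord(\delta)\,,
\label{claim}
\eea
uniformly for {\it complex} $\theta_g$ in the disc $|\theta_g|\leq1/[4h_0(w)]$.

Choose a small constant $r$, and consider the largest interval starting at $\sigma=0$ on which
\be
|x|,\;|N|,\;|h-h_0|\leq r\,;\qquad|q|\leq\sqrt\epsilon\,.
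\label{boot}
\ee
For small $\epsilon$ these inequalities are strict at $\sigma=0$, because $\xi=\Ord(\sqrt\epsilon)$ and $|\xi|q_0\leq\sqrt{6\epsilon}/4$. On this interval ${\rm Re}\,U\geq u/2$ and ${\rm Re}\,(6\epsilon h^2-q^2)\geq4\epsilon$. The constraint~(\ref{con}) then gives ${\rm Re}\,p^2\geq(u+\epsilon)/2$, and by continuity ${\rm Re}\,p>0$. Integrating the first two equations in~(\ref{eom}), we obtain $x,N=\Ord(\delta)$.

It follows that $U=u[1+\Ord(\delta)]$, $W_{,x}=\mu x[1+\Ord(\delta)]$ and $p^2-u=\Ord(u\delta+\epsilon)$. Since $|p+\sqrt u|\geq|p|$,
\be
\frac{\sqrt u}{p}-1=\frac{u-p^2}{p(p+\sqrt u)}=\Ord(D)\,;\quad D\equiv\delta+\frac{\epsilon}{u+\epsilon}\,.
\ee
Thus $h$, $x$ and $q$ obey~(\ref{lin}) with each right-hand side multiplied by $1+\Ord(D)$. The function $D$ is bounded, and $\int_0^wD\,d\sigma\leq(w+1)\delta$. This gives $h-h_0=\Ord(\delta)$.

To estimate $q$, insert the integral of the $x$ equation into the $q$ equation. The resulting double integral contains the profile only through $\sqrt{u(\sigma_1)/u(\sigma_2)}\leq\sqrt M$. The initial values of $x$ and $q$ differ from $\xi x_0$ and $\xi q_0$ by $\Ord(\epsilon)$. Hence $\Delta\equiv q-\xi q_0$ satisfies
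\be
|\Delta(\sigma)|\leq C\sqrt\epsilon\,\delta+C\int_0^\sigma|\Delta(\sigma_2)|\,d\sigma_2\,,
\ee
with $C$ independent of $\epsilon$ and $\theta_g$. By Gronwall's inequality, $\Delta=\Ord(\sqrt\epsilon\,\delta)$, and so $|q|\leq[\sqrt6/4+\Ord(\delta)]\sqrt\epsilon$. None of the bounds~(\ref{boot}) can therefore be saturated for small $\epsilon$. The interval extends to $w$, which proves~(\ref{claim}). The solution is analytic in $\theta_g$, so by Cauchy's estimate~(\ref{claim}) also holds for each Taylor coefficient separately.

In the steep limit, then, all regions leave the exit from the same point in field space, with the same scale factor and density. They differ only in their direction of motion, whose sine is Gaussian. For the wall~(\ref{wall}), Eqs.~(\ref{zh}), (\ref{coll}) and~(\ref{claim}) give
\be
e^{3\zeta}=1+3\zeta_g+b\cot\psi\left(1-\sqrt{1-\frac{9\zeta_g^2}{b^2}}\,\right),
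\label{univ}
\ee
up to $\Ord(\delta)$ corrections at each order in $\zeta_g$.

More generally, let the wall be any smooth potential that is independent of $\epsilon$ in units of the density at the exit. On a later slice with $\dot\rho\neq0$, $\zeta$ depends smoothly on the data~(\ref{claim}). Order by order, it therefore tends to a function of $\theta_g$ determined by the wall alone. Provided its linear term does not vanish, every non-linearity parameter has a finite limit that is independent of both $F$ and $u$.

\section{Non-Gaussianity}

{\it 3-point function}: Since $\zeta$ is a function of a single Gaussian field at the same point, its correlators are of the local type. We use the standard parameters
\be
\zeta=\zeta_g+\frac35\fnl\zeta_g^2+\frac{9}{25}\gnl\zeta_g^3+\ldots\,,
\ee
in terms of which the bispectrum is $\frac65\fnl[P_\zeta(k_1)P_\zeta(k_2)+2\;{\rm perm.}]$. With $S\equiv\sin\theta$, the logarithm in~(\ref{main}) is
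\be
bS+\frac{b\cot\psi-b^2}{2}S^2+\left(\frac{b^3}{3}-\frac{b^2\cot\psi}{2}\right)S^3+\ldots\,,
\label{logexp}
\ee
while the first term is
\be
\frac J6=\frac{\epsilon}{2\lambda}\left(\theta_g^2+\frac43s_2\theta_g^3+\ldots\right).
\label{Jexp}
\ee
Using~(\ref{sn}), we find for the sharp exit
\be
\fnl=\fnl^{\rm conv}+\frac{5s_2}{b}+\frac{15\epsilon}{2\lambda b^2}\,.
\label{fexact}
\ee
The three terms come from the reflection, the cubic coupling and the perturbation of $h$ at the exit, respectively. The first is $\fnl^{\rm conv}=\frac52(b^{-1}\cot\psi-1)$, or
\be
\fnl^{\rm conv}=-\frac54+\frac{5(\cos\psi-v)(1-v\cos\psi)}{4v\sin^2\psi}\,.
\label{fconv}
\ee
By~(\ref{range}), $\fnl^{\rm conv}>-5/4$, and the bound is approached as $v\to\cos\psi$. This contribution is of order unity when $v$ and $\psi$ are. It becomes large for a hard wall, $v\to0$, in line with the numerical finding that abrupt conversions are strongly non-Gaussian~\cite{LS1}.

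For $\mu=1$, Eq.~(\ref{fexact}) has the expansion
\be
\fnl=\fnl^{\rm conv}+\frac{5\alpha_3\sqrt{6\epsilon}}{b}+\frac{15\epsilon}{b^2}+\Ord(\epsilon^{3/2})\,.
\ee
The reference model has $\fnl\approx1.2+1.7\alpha_3$, whereas~(\ref{fit}) gives $5+30\alpha_3$. The range allowed by Planck at $2\sigma$ widens from $-0.5\lesssim\alpha_3\lesssim0.1$ to $-7\lesssim\alpha_3\lesssim5$. It widens further as the potential is made steeper.

An exit with an infinite tail can leave a finite trace of $\alpha_3$. Consider $u=e^{-|\sigma|}$ with $\mu=1$, which has the same asymptotics as the profile of~\cite{FLMW}. For $\sigma>0$, $p+h$ is conserved, so that eventually $h=2e^{J/2}/(1+\sqrt{6\epsilon}\cos\theta)$. The background solution is
\be
p+6\epsilon h=2\sqrt{6\epsilon}\coth\tau\,;\quad U=\frac{24\epsilon}{\eta\sinh^2\tau}\,,
\ee
where $\tau'=\sqrt{6\epsilon}/p$ and the tail begins at $\tau_0\approx2\sqrt{6\epsilon}$. Back-reaction affects $x$ only at third order. Through second order, (\ref{eom}) therefore gives
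\be
x_{,\tau\tau}=\frac{2x+\alpha_3x^2}{\eta\sinh^2\tau}\,;\qquad\sin\theta=\left.\frac{x_{,\tau}}{h}\right|_{\tau\to\infty}.
\ee
As $\epsilon\to0$, the linear solutions become $\coth\tau$ and $\tau\coth\tau-1$. At fixed $\theta_g$ we have $\xi=\Ord(\tau_0^2)$ and $h\to2$, and the first-order solution tends to $2\theta_g(\tau\coth\tau-1)$. Integrating the second-order equation against $\coth\tau$ yields
\be
s_2\to2\alpha_3\int_0^\infty\frac{\coth\tau\,(\tau\coth\tau-1)^2}{\sinh^2\tau}\,d\tau=\frac{\alpha_3}{2}\,.
\ee
(With $c=\coth\tau$, the integral is the change in $\tau^2(c^4-1)/4+\tau c(1-c^2)/2+c^2/4$ from $c=1$ to $\infty$.) Thus $\fnl\to\fnl^{\rm conv}+5\alpha_3/(2b)$, again with no enhancement at small $\epsilon$.

{\it 4-point function}: The trispectrum is specified by $\tau_{\rm NL}=36\fnl^2/25$ and by $\gnl$. (The parameter $\kappa_{\rm NL}$ of~\cite{BKO} equals $54\gnl/25$.) For the sharp exit, the cubic terms in~(\ref{logexp}) and~(\ref{Jexp}) give
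\bea
\nonumber
\gnl&=&-\frac{25}{6}-5\fnl^{\rm conv}+\frac{10s_2}{b}\fnl^{\rm conv}\\
&&+\;\frac{25s_3}{b^2}+\frac{50\epsilon s_2}{\lambda b^3}\,.
\label{gexact}
\eea
Like~(\ref{fexact}), this is exact in $\epsilon$. For $\mu=1$ it becomes
\bea
\nonumber
\gnl&=&-\frac{25}{6}-5\fnl^{\rm conv}\left(1-\frac{2\alpha_3\sqrt{6\epsilon}}{b}\right)\\
&&+\;\frac{15\epsilon}{b^2}\left(6\alpha_3^2+4\alpha_4-9\right)+\Ord(\epsilon^{3/2})\,.
\eea
The reference model has $\gnl\approx-11+3.6\alpha_3+1.7\alpha_3^2+1.1\alpha_4$. By comparison, (\ref{fit}) gives $-2000+500\alpha_3^2+330\alpha_4$.

In the steep limit, for the sharp exit and for all the finite-width exits considered above, the two amplitudes obey
\be
\gnl=-5\fnl-\frac{25}{6}\,;\qquad\fnl>-\frac54\,.
\label{rel}
\ee
No parameter of the ridge, the exit or the exponential wall appears in this relation.

{\it Higher-point functions}: At tree level, the connected $n$-point function is a sum over trees with $n$ labeled vertices~\cite{diagram}. Each edge carries a factor $P_\zeta$, and each vertex of degree $j$ carries $d^j\zeta/d\zeta_g^j$ evaluated at $\zeta_g=0$. Equations~(\ref{rec}) and~(\ref{main}) thus determine all of them. By~(\ref{sn}), the coupling $\alpha_n$ first enters the $n$-point function, with a coefficient of order $\epsilon^{(n-2)/2}$.

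In the steep limit the vertices are generated by~(\ref{univ}). The last term there is even in $\zeta_g$, so
\be
e^{3\zeta(\zeta_g)}-e^{3\zeta(-\zeta_g)}=6\zeta_g\,.
\ee
This fixes every odd-order coefficient of $\zeta$ in terms of lower ones. The equality in~(\ref{rel}) is the first member of this infinite set of relations.

{\it Discussion}: The same solution explains why conversion {\it at} the end of ekpyrosis gives the much larger signal of~\cite{BKO}. Remove the wall, and tilt the sharp exit so that it lies along $\sigma=\gamma x$. Equations~(\ref{zh}) and~(\ref{hJ}) give $6\zeta=\eta\gamma X(z)+J(z)$, with $z=\xi e^{\lambda\gamma X(z)}$. Hence
\be
\fnl=\frac{5\lambda}{\eta^2\gamma^2}+\frac{10(x_2+\lambda\gamma)}{\eta\gamma}\,.
\ee
The momentum along the step is conserved, so by~(\ref{con}) the background can cross it only if $\gamma^2/(1+\gamma^2)<6\epsilon$. For $\mu=1$ this forces $\fnl\geq5[1-\Ord(\sqrt\epsilon)]/(12\epsilon)$. A tilted exit converts the displacement of $\chi$, which is small. A distant wall converts the direction of motion, whose perturbation is larger by a factor of order $1/\epsilon$.

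This amplification also has a cost. To pass the sharp exit, a region needs $|\chi_{\rm end}|\lesssim2\sqrt6\,\epsilon$, which for small $\epsilon$ is stronger than the condition $|\chi_{\rm end}|\lesssim\sqrt\epsilon$ for remaining on the ridge. Like~\cite{BKO,LS1}, we have assumed that the background starts on the ridge.

Our results are valid at tree level and at leading order in gradients. They apply to potentials that turn off over a field range of order $\Lambda$, and we make no claim for those that linger over a Planckian range. We have not modeled the bounce. Equation~(\ref{main}) is the final curvature perturbation if the pressure afterwards depends only on the density~\cite{gradient}. A bounce that responds to the remaining entropy perturbation would act as a further conversion, and would modify~(\ref{fconv}) and~(\ref{rel}). Under these assumptions, the canonical two-field model is compatible with the Planck limits on non-Gaussianity for couplings of order unity.

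\begin{thebibliography}{99}

\bibitem{oldek}
J.~Khoury, B.~A.~Ovrut, P.~J.~Steinhardt and N.~Turok, Phys.\ Rev.\ D {\bf 64}, 123522 (2001).

\bibitem{LMTS}
J.~L.~Lehners, P.~McFadden, N.~Turok and P.~J.~Steinhardt, Phys.\ Rev.\ D {\bf 76}, 103501 (2007), arXiv:hep-th/0702153.

\bibitem{newek}
A.~Notari and A.~Riotto, Nucl.\ Phys.\ B {\bf 644}, 371 (2002);
F.~Finelli, Phys.\ Lett.\ B {\bf 545}, 1 (2002);
E.~I.~Buchbinder, J.~Khoury and B.~A.~Ovrut, Phys.\ Rev.\ D {\bf 76}, 123503 (2007);
P.~Creminelli and L.~Senatore, JCAP {\bf 0711}, 010 (2007).

\bibitem{BKO}
E.~I.~Buchbinder, J.~Khoury and B.~A.~Ovrut, Phys.\ Rev.\ Lett.\ {\bf 100}, 171302 (2008), arXiv:0710.5172.

\bibitem{KMVW}
K.~Koyama, S.~Mizuno, F.~Vernizzi and D.~Wands, JCAP {\bf 0711}, 024 (2007).

\bibitem{LS1}
J.~L.~Lehners and P.~J.~Steinhardt, Phys.\ Rev.\ D {\bf 77}, 063533 (2008), arXiv:0712.3779.

\bibitem{LS2}
J.~L.~Lehners and P.~J.~Steinhardt, Phys.\ Rev.\ D {\bf 78}, 023506 (2008), arXiv:0804.1293.

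\bibitem{LR}
J.~L.~Lehners and S.~Renaux-Petel, Phys.\ Rev.\ D {\bf 80}, 063503 (2009), arXiv:0906.0530.

\bibitem{LS3}
J.~L.~Lehners and P.~J.~Steinhardt, arXiv:0909.2558, Eqs.~(6) and~(7). Their $\epsilon$, $\kappa_3$ and $\kappa_4$ are our $1/(2\epsilon)$, $2\sqrt2\,\alpha_3$ and $4\alpha_4$.

\bibitem{planck}
Y.~Akrami {\it et al.} (Planck Collaboration), Astron.\ Astrophys.\ {\bf 641}, A9 (2020), arXiv:1905.05697, Sec.~8.4.

\bibitem{nonmin}
T.~Qiu, X.~Gao and E.~N.~Saridakis, Phys.\ Rev.\ D {\bf 88}, 043525 (2013);
M.~Li, arXiv:1306.0191;
A.~Fertig, J.~L.~Lehners and E.~Mallwitz, arXiv:1310.8133;
A.~Ijjas, J.~L.~Lehners and P.~J.~Steinhardt, arXiv:1404.1265;
A.~Fertig and J.~L.~Lehners, arXiv:1510.03439.

\bibitem{FLMW}
A.~Fertig, J.~L.~Lehners, E.~Mallwitz and E.~Wilson-Ewing, JCAP {\bf 1610}, 005 (2016), arXiv:1607.05663.

\bibitem{gradient}
D.~S.~Salopek and J.~R.~Bond, Phys.\ Rev.\ D {\bf 42}, 3936 (1990);
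M.~Sasaki and E.~D.~Stewart, Prog.\ Theor.\ Phys.\ {\bf 95}, 71 (1996);
D.~H.~Lyth, K.~A.~Malik and M.~Sasaki, JCAP {\bf 0505}, 004 (2005).

\bibitem{TW}
A.~J.~Tolley and D.~H.~Wesley, JCAP {\bf 0705}, 006 (2007).

\bibitem{KMW}
K.~Koyama, S.~Mizuno and D.~Wands, Class.\ Quant.\ Grav.\ {\bf 24}, 3919 (2007), arXiv:0704.1152.

\bibitem{param}
X.~Cabr\'e, E.~Fontich and R.~de~la~Llave, J.\ Differential Equations {\bf 218}, 444 (2005).

\bibitem{billiard}
V.~A.~Belinskii, I.~M.~Khalatnikov and E.~M.~Lifshitz, Adv.\ Phys.\ {\bf 19}, 525 (1970);
T.~Damour, M.~Henneaux and H.~Nicolai, Class.\ Quant.\ Grav.\ {\bf 20}, R145 (2003), arXiv:hep-th/0212256.

\bibitem{diagram}
C.~T.~Byrnes, K.~Koyama, M.~Sasaki and D.~Wands, JCAP {\bf 0711}, 027 (2007).

\end{thebibliography}
\end{document}
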